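\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\GeV}{\,\text{GeV}}

\begin{document}
\title{Gravity and the Sign of the Higgs Mass Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In scale invariant gravity a confining hidden sector can generate the Planck mass, and gravity then induces a Higgs mass term. This term has been known only up to a non-perturbative constant, which was assumed to be positive. We compute it. It is dominated by a universal logarithm, and the remainder is a moment of a stress tensor spectral function which positivity bounds. The constant is large and negative, so that the ghost loop does not break the electro-weak symmetry for a conformally coupled Higgs field. The same Lagrangian does break it for a generic non-minimal coupling and a scalaron mass near $2\times10^{10}$ GeV, and no cancellation is then needed at any order in the Standard Model couplings. With one additional decoupled sector this regime also gives viable inflation, with $n_s\simeq1-1/N$.
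\end{abstract}

\section{Introduction}

The Standard Model (SM) and Einstein gravity describe nature very well, but they do not explain why the Higgs mass $m_h=125$ GeV lies sixteen orders of magnitude below the reduced Planck mass $M=2.435\times10^{18}$ GeV. Classical scale invariance offers a way to relate the two. Gravity is then described by the renormalizable Lagrangian $\gamma R^2-\kappa C_{\mu\nu\alpha\beta}^2$~\cite{Stelle,Agravity}, and the Einstein-Hilbert term can be induced by strong gauge dynamics~\cite{Adler,Zee,DM}.

De Boer, Kubo, Lindner and Reinig~\cite{BKLR} built an attractive model on this idea. Their hidden gauge sector contains no fundamental scalar, so it has no Higgs portal and reaches the SM only through gravity. They estimated the coefficient of $H^\dag H$ in the potential as
\begin{equation}
\mu_H^2\simeq\frac{\xi_HM^2}{256\pi^2}\Big[\frac{5}{\kappa^2}+\frac{(1+6\xi_H)(1+6\xi_f)}{9\gamma^2}\Big]\,\cC\,,
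\label{old}
\end{equation}
where $\xi_H$ is the non-minimal Higgs coupling, $\xi_f$ belongs to an auxiliary field, and $\cC$ is an unknown constant with $|\cC|$ between about $0.1$ and $10$. Starobinsky inflation~\cite{Starobinsky} fixes $\gamma\simeq5\times10^8$, and the second term is removed by choosing $\xi_H=-1/6$. The observed Higgs mass follows for $\kappa\simeq5\times10^{14}$ and $\cC=+1$. The authors stress that $\cC>0$ is essential and leave its calculation open. The recent extension to dark matter~\cite{GKLR} makes the same assumption.

Several ingredients of such a calculation exist. Salvio and Strumia~\cite{Agravity} found the gravitational $\beta$ function of the Higgs mass and noted that naturalness generically requires very weak gravitational couplings (see also~\cite{Kannike}). Gravitational one-loop potentials were studied in~\cite{HillRoss,Alvarez}. In these works the Planck mass is explicit or comes from a fundamental scalar, so that the Higgs mass or a portal coupling needs a counterterm, and the sign depends on a boundary condition. In the model of~\cite{BKLR} there is no such freedom, and the hidden sector must supply the answer.

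In this paper we obtain that answer. To leading order in the gravitational couplings, and to all orders in the hidden gauge coupling,
\begin{equation}
\mu_H^2=-\frac{\xi_H}{16\pi^2M^2}\Big[5\,m_2^4\ln\frac{\Lambda_2^2}{m_2^2}+(1+6\xi_H)\,m_0^4\ln\frac{\Lambda_0^2}{m_0^2}\Big]\,.
\label{main}
\end{equation}
Here $m_2^2=M^2/4\kappa$ and $m_0^2=M^2/12\gamma$ are the squared masses of the spin-two ghost and of the scalaron. The scales $\Lambda_{0,2}$ are fixed by sum rules of the hidden sector alone. At the point chosen in~\cite{BKLR,GKLR} this gives $\cC=-35.2-\ln(\Lambda_2^2/M^2)$, which has the wrong sign. We then show where the mechanism does work. The new regime needs no special value of $\xi_H$, but its scalaron is too light to produce the observed density perturbations. We supply these with a second, short stage of inflation. Only this last step requires fields beyond those of~\cite{BKLR}.

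Section 2 explains why an induced Planck mass makes the Higgs mass calculable, and section 3 states the model and our assumptions. In section 4 we derive (\ref{main}), bound $\Lambda_{0,2}$ and determine when the electro-weak symmetry breaks. Section 5 treats inflation, and section 6 concludes.

\section{Scale invariance and the softness of the Planck mass}

A scale invariant theory is renormalized without counterterms for $R$ and $H^\dag H$. Power divergences must therefore be removed without introducing a scale. Following the analytic method of Adler~\cite{Adler}, we define the finite part
\begin{equation}
\fp\int_{x_0}^\infty dx\,F(x)=\Big[\int_{x_0}^\infty dx\,x^{-z}F(x)\Big]_{z\to0}\,,
\label{fp}
\end{equation}
continued from large $\operatorname{Re}z$. If a running coupling produces a cut along the real $z$ axis, the continuations above and below it are averaged, as in~\cite{Adler,DM}.\footnote{David~\cite{David} argued that this prescription is ambiguous, which Adler disputes~\cite{AdlerComm}. Such an ambiguity is of the order of the squared confinement scale and independent of $\kappa$ and $\gamma$. It could shift $M^2$ and $\Lambda_{0,2}$, but not the coefficients of $\ln\kappa$ and $\ln\gamma$ in (\ref{main}).} The finite part is linear, agrees with every convergent integral, and gives
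\begin{equation}
\fp\int_{x_0}^\infty dx=-x_0\,,\qquad
\fp\int_{x_0}^\infty dx\,\ln\frac{x}{x_1}=x_0\Big(1-\ln\frac{x_0}{x_1}\Big)\,.
\label{fpex}
\end{equation}

The limit $z\to0$ fails only if $F$ contains a term $1/x$, possibly times logarithms, at large $x$. For the Planck mass and the Higgs mass, where $x$ is a squared momentum, the coefficient of such a term has dimension two. It is present if $M^2$ is explicit or is the square of a fundamental scalar. A gauge theory with massless fermions has no gauge invariant operator of dimension two, so that its operator product expansion contains no such term. This is the standard reason why the induced Planck mass is finite~\cite{Adler}, and we call the Planck mass soft in this case. We will see that the same property makes $\mu_H^2$ finite.

\section{The model}

We take the Lagrangian and the conventions of~\cite{BKLR},
\begin{equation}
\frac{\cal L}{\sqrt{-g}}=\gamma R^2-\kappa\,C_{\mu\nu\alpha\beta}C^{\mu\nu\alpha\beta}
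+{\cal L}_\text{SM}\big|_{\mu_H=0}-\xi_HH^\dag HR-\frac12\operatorname{Tr}F^2+\bar\psi i\slashed D\psi\,.
\label{L}
\end{equation}
The last two terms describe a confining $SU(n_c)$ sector of SM singlets, in which the fermions are optional. The conformal coupling is $\xi_H=-1/6$, and we abbreviate $\zeta_H=1+6\xi_H$. Symmetry breaking requires $\mu_H^2<0$, with $m_h^2=-2\mu_H^2$. In Euclidean space, with $R>0$ on the sphere, the non-minimal coupling contributes $-\int\!\sqrt g\,\xi_HH^\dag HR$ to the action.

Besides the prescription of section 2 we make three assumptions, which are also made or implied in~\cite{BKLR}.
\begin{itemize}
\item The induced $M^2$ is positive.
\item The vacuum energy is cancelled, so that flat space is a solution.
\item Amplitudes at Euclidean momenta follow from the Euclidean Feynman rules, with the usual rotation of the conformal mode~\cite{GHP}. We do not need to decide how the ghost is interpreted at time-like momenta.
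\end{itemize}

We integrate out the hidden sector exactly and expand around flat space. Invariance under linearized diffeomorphisms leaves only the transverse traceless field $h^\text{TT}_{\mu\nu}$, with five components, and the conformal mode $g_{\mu\nu}=e^{2\sigma}\delta_{\mu\nu}$. With $x=p^2$ the quadratic action is
\begin{equation}
\Gamma_2=\int\!\frac{d^4p}{(2\pi)^4}\Big[\frac x8\,{\cal M}_2(x)\,|h^\text{TT}_{\mu\nu}|^2-3x\,{\cal M}_0(x)\,|\sigma|^2\Big]\,,\qquad
{\cal M}_J=a_Jx+\Pi_J(x)\,,
\label{G2}
\end{equation}
where $a_2=4\kappa$ and $a_0=12\gamma$. These values follow from $\int C^2=\frac12\int(\Box h^\text{TT})^2$ and $R=-6\Box\sigma$ at lowest order. The form factors $\Pi_J$ are the two components of the hidden stress tensor correlator, including contact terms and divided by $x$. They do not depend on $\kappa$, $\gamma$ or $\xi_H$. At low momenta both reduce to the Einstein-Hilbert term,
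\begin{equation}
\Pi_J(x)=M^2+O(x)\,,
\label{IR}
\end{equation}
up to a logarithm in the $O(x)$ term if there are Nambu-Goldstone bosons. Hence $m_J^2=M^2/a_J$. At large $x$ they consist of a perturbative part proportional to $x$ and of power corrections which start at $1/x$. Softness means that there is no term of order $x^0$.

\section{Computing the induced Higgs mass}

We give the Higgs field a constant background, $H=(0,h_0+\delta h)^T/\sqrt2$, and compute the term $\frac12\mu_H^2h_0^2$ of the effective potential. The quartic coupling enters the field equations only at order $h_0^3$. To order $h_0^2$ the background is therefore a solution, the quadratic action is gauge invariant, and the gauge-fixing determinant does not depend on $h_0$. This makes the result gauge independent.

The non-minimal coupling has two effects. It adds $\xi_Hh_0^2$ to both ${\cal M}_J$, and it mixes $\delta h$ with $\sigma$. The mixing is removed by completing the square,
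\begin{equation}
\frac x2\,\delta h^2-6\xi_Hh_0\,x\,\sigma\,\delta h=\frac x2\,(\delta h-6\xi_Hh_0\sigma)^2-18\,\xi_H^2h_0^2\,x\,\sigma^2\,,
\end{equation}
which adds a further $6\xi_H^2h_0^2$ to ${\cal M}_0$. The Gaussian integral gives
\begin{equation}
V=\frac12\int\!\frac{d^4p}{(2\pi)^4}\Big[5\ln\big({\cal M}_2+\xi_Hh_0^2\big)+\ln\big({\cal M}_0+\xi_H\zeta_Hh_0^2\big)\Big]\,,
\end{equation}
and so
\begin{equation}
\mu_H^2=\frac{\xi_H}{16\pi^2}\,\big(5I_2+\zeta_HI_0\big)\,,\qquad I_J=\fp\int_0^\infty\frac{x\,dx}{a_Jx+\Pi_J(x)}\,.
\label{master}
\end{equation}
Higher correlators of the hidden stress tensor enter only with a second graviton loop, which costs a further gravitational coupling. Zero-momentum tadpoles vanish because flat space is a solution. SM loops are discussed in section 4.3.

\subsection{The coefficient $\cC$}

We evaluate $I_J$ for large $a_J$ and drop the index $J$. Since $\fp\int_0^\infty dx=0$,
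\begin{equation}
I=-\frac1a\,\fp\int_0^\infty dx\,\frac{\Pi}{ax+\Pi}\,.
\end{equation}
We split the integral at a fixed $Q^2$ of the order of the squared confinement scale. Below $Q^2$ we use the identity
\begin{equation}
\frac{\Pi}{ax+\Pi}=\frac{M^2}{ax+M^2}+\frac{\Pi-M^2}{ax}\cdot\frac{a^2x^2}{(ax+\Pi)(ax+M^2)}\,.
\end{equation}
The first term integrates to $(M^2/a)\ln(1+Q^2/m^2)$. The last factor equals $1+O\big(m^2/(x+m^2)\big)$, and $(\Pi-M^2)/x$ is bounded by (\ref{IR}). Replacing that factor by one thus changes the integral by $O(a^{-2}\ln a)$, or by one more logarithm if there are Nambu-Goldstone bosons. Above $Q^2$ we expand the integrand as $\Pi/ax+O(a^{-2})$. Adding the two regions,
\begin{equation}
I_J=-\frac{m_J^4}{M^2}\Big[L_J+O\Big(\frac{\ln a_J}{a_J}\Big)\Big]\,,\qquad L_J=\ln\frac{\Lambda_J^2}{m_J^2}\,,
\label{IJ}
\end{equation}
where
\begin{equation}
M^2\ln\frac{\Lambda_J^2}{Q^2}=\int_0^{Q^2}\frac{dx}{x}\,\big(\Pi_J-M^2\big)+\fp\int_{Q^2}^\infty\frac{dx}{x}\,\Pi_J\,.
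\label{LambdaJ}
\end{equation}
The last integral exists because the Planck mass is soft. Differentiating with respect to $Q^2$ shows that $\Lambda_J$ does not depend on it. Eqs.~(\ref{master}) and (\ref{IJ}) give (\ref{main}). The coefficients of the logarithms agree with the $\beta$ function of~\cite{Agravity}.\footnote{For the scalaron loop, Hill and Ross~\cite{HillRoss} quote a factor $\alpha_H(\alpha_H-3)$, with $\alpha_H=-6\xi_H$, obtained at zero Einstein-frame scalaron field. In their notation, one can instead evaluate their eq.~(24) at the scalaron minimum $P^2(1-p^2)=1$ and cancel the vacuum energy by a Jordan-frame constant, which scales as $P^4$. The factor then becomes $\alpha_H(\alpha_H-1)=6\xi_H\zeta_H$, and their result agrees with ours.}

Comparison with (\ref{old}) shows that the factor $1+6\xi_f$ is absent and that each term has its own constant, $-L_2$ or $-L_0$. At $\xi_H=-1/6$,
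\begin{equation}
\cC=-\ln(4\kappa)-\ln\frac{\Lambda_2^2}{M^2}\,.
\label{C}
\end{equation}
The second term is a fixed number for a given hidden sector. Thus $\cC$ is negative for every hidden sector once $\kappa$ is large enough. The reason is simple: the mass term switches on at the confinement scale and accumulates as one runs down to the ghost mass, so that its sign is opposite to that of its $\beta$ function.

\subsection{The scales $\Lambda_2$ and $\Lambda_0$}

For $\kappa=5\times10^{14}$ we have $\ln4\kappa=35.2$. It remains to be seen whether the non-perturbative term in (\ref{C}) can compensate this.

Each component of the stress tensor correlator has the form $\int ds\,s^2\rho_J(s)/(s+x)$ plus a polynomial, with $\rho_J\ge0$ by unitarity of the hidden sector. We take this sector to be gapped. The correlator enters the effective action with a minus sign, while the two terms in (\ref{G2}) have opposite signs. Three subtractions at $x=0$ then give
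\begin{equation}
\Pi_J(x)=M^2+b_Jx+\epsilon_J\,x^2\int\frac{ds\,\rho_J(s)}{s(s+x)}\,,\qquad\epsilon_2=1\,,\quad\epsilon_0=-1\,,
\label{disp}
\end{equation}
with constants $b_J$. At large $s$, $\rho_0$ is of order $\alpha_s^2$. In a pure gauge theory $\rho_2$ tends to $\rho_\infty=(n_c^2-1)/80\pi^2$, as follows from the one-loop running $d\kappa/d\ln\mu=(n_c^2-1)/160\pi^2$~\cite{Agravity}.

We insert (\ref{disp}) into (\ref{LambdaJ}), with a factor $x^{-z}$ in both integrals. The term $b_Jx$ drops out. For $1<\operatorname{Re}z<2$,
\begin{equation}
\int_0^\infty\frac{dx}{x^{1+z}}\,\frac{x^2}{s(s+x)}=-\frac{\pi\,s^{-z}}{\sin\pi z}\,,
\end{equation}
so that the right-hand side of (\ref{LambdaJ}) is the continuation to $z=0$ of
\begin{equation}
\frac{M^2Q^{-2z}}{z}-\frac{\pi\,\epsilon_J}{\sin\pi z}\int ds\,\rho_J(s)\,s^{-z}\,.
\end{equation}
Softness requires the pole to cancel, and the constant term is $M^2\ln(\Lambda_J^2/Q^2)$. This gives two sum rules,
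\begin{equation}
M^2=\epsilon_J\,\fp\int ds\,\rho_J(s)\,,\qquad
M^2\ln\Lambda_J^2=\epsilon_J\,\fp\int ds\,\rho_J(s)\ln s\,.
\label{sumrules}
\end{equation}
The first is the Adler-Zee formula~\cite{Adler,Zee} and its spin-two counterpart (see also~\cite{BrownZee}).\footnote{As a check of sign and normalization, a free Dirac fermion of mass $m$ has $\rho_2=(1-4m^2/s)^{3/2}(1+8m^2/3s)/160\pi^2$. With a cutoff $s_\text{max}$ its integral contains $-(m^2/48\pi^2)\ln s_\text{max}$, which is the heat kernel result for $M^2$.} The second determines the Higgs mass. It is a gravitational analogue of the sum rule for the electromagnetic pion mass~\cite{Das}, and the use of hidden-sector correlators is familiar from general gauge mediation~\cite{MSS}.

Let $s_t$ be the threshold of $\rho_2$, and choose any $s_0\ge s_t$. By (\ref{sumrules}), $M^2\ln(\Lambda_2^2/s_t)$ is the finite part of the integral of $\rho_2\ln(s/s_t)$, and this integrand is non-negative. Similarly, $-\rho_0\ln(s/s_0)$ is non-negative below $s_0$. Discarding the region $s<s_0$ in both cases gives the exact inequalities
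\begin{equation}
M^2\ln\frac{\Lambda_2^2}{s_t}\ge\fp\int_{s_0}^\infty ds\,\rho_2\ln\frac{s}{s_t}\,,\qquad
M^2\ln\frac{\Lambda_0^2}{s_0}\ge-\fp\int_{s_0}^\infty ds\,\rho_0\ln\frac{s}{s_0}\,.
\label{ineq}
\end{equation}
All resonance parameters have disappeared. We now choose $s_0$ in the perturbative region and evaluate the right-hand sides at leading order in $\alpha_s$, using (\ref{fpex}):
\begin{equation}
L_2\ge\ln\frac{s_t}{m_2^2}-\frac{\rho_\infty s_0}{M^2}\Big(\ln\frac{s_0}{s_t}-1\Big)\,,\qquad
L_0\ge\ln\frac{s_0}{m_0^2}-\frac{\rho_0(s_0)\,s_0}{M^2}\,.
\label{bound}
\end{equation}
If perturbation theory holds already at $\sqrt{s_0}=1.6\sqrt{s_t}$, the bracket is negative and $\Lambda_2^2>s_t$, whatever the size of $M^2$. In general, $\rho_Js_0$ is one of the two terms whose difference is $M^2$ in the first sum rule. A negative $L_J$ thus requires that $M^2$ is itself the result of a strong accidental cancellation.

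As an example we take pure $SU(3)$ in the usual lattice units, since only ratios matter. The tensor glueball gives $\sqrt{s_t}=2.39$ GeV~\cite{Chen}, and $\rho_\infty=0.0101$. We use perturbation theory only above $\sqrt{s_0}=5$ GeV. For $\kappa=5\times10^{14}$, (\ref{bound}) then allows $\cC>0$ only if $M^2<0.003\GeV^2$, which would be a cancellation to one per cent against $\rho_\infty s_0=0.25\GeV^2$. The estimate of Donoghue and Menezes~\cite{DM} is $M^2=0.019\pm0.006\GeV^2$. Its central value gives $\ln(s_t/M^2)=5.7$ and
\begin{equation}
\cC\le-(35.2+5.7)+6.4\simeq-34\,.
\end{equation}
With this value of $M^2$ the bound stays negative even for $\sqrt{s_0}=7$ GeV. From now on we take $L_0,L_2>0$.

\subsection{The non-minimal coupling $\xi_H$}

Eq.~(\ref{main}) divides the parameter space into three regions.
\begin{itemize}
\item For $\xi_H>0$ both terms are negative, and the electro-weak symmetry is broken.
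\item For $-1/6\le\xi_H<0$ neither term is negative, and the symmetry is not broken for any $\kappa$ and $\gamma$ in the weakly coupled regime.
\item For $\xi_H<-1/6$ it is broken if and only if $|\zeta_H|\,m_0^4L_0>5\,m_2^4L_2$.
\end{itemize}
The point of~\cite{BKLR,GKLR} lies in the second region. For $\Lambda_2=M$ it has $\mu_H^2\simeq+(520\GeV)^2$.

The leading SM logarithms do not change these signs. Both $\mu_H^2$ and $\zeta_H$ run with the factor $Z>0$ defined by $16\pi^2\,d\ln Z/d\ln\mu^2=6\lambda_H+3y_t^2-\frac94g^2-\frac34g'^2$. Solving the renormalization group equation with the source read off from (\ref{main}) gives
\begin{equation}
\mu_H^2(\mu)=-\frac{Z(\mu^2)}{16\pi^2M^2}\Big[5m_2^4\int_{m_2^2}^{\Lambda_2^2}\frac{dx}{x}\,\frac{\xi_H(x)}{Z(x)}
+m_0^4\int_{m_0^2}^{\Lambda_0^2}\frac{dx}{x}\,\frac{\xi_H(x)\zeta_H(x)}{Z(x)}\Big]\,.
\label{RG}
\end{equation}
The couplings are merely averaged with a positive weight.

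One could try to keep $\gamma=5\times10^8$ and to move slightly into the third region. By (\ref{main}), a shift of $\zeta_H$ by $2\times10^{-12}$ already changes $m_h^2$ by its full value. However, the conformal coupling is not a fixed point beyond low orders. Its $\beta$ function has an inhomogeneous term of order $y_t^6/(4\pi)^6\sim10^{-9}$~\cite{AgravityInf}. This is only an order-of-magnitude estimate, but it indicates that such a repair is fine-tuned.

We therefore take $\xi_H$ and $\kappa/\gamma$ to be generic numbers and let the Higgs mass fix the scalaron mass. Our benchmark is $\xi_H=-2/3$ and $\kappa=9\gamma$, for which $m_2^2=m_0^2/3$ and
\begin{equation}
m_h^2=\frac{m_0^4}{8\pi^2M^2}\Big(2L_0-\frac{10}{27}L_2\Big)\,.
\label{mh}
\end{equation}
For $\Lambda_J=M$ the observed Higgs mass gives $L_0=37.4$, $L_2=38.5$ and
\begin{equation}
m_0=1.9\times10^{10}\GeV\,,\qquad m_2=1.1\times10^{10}\GeV\,,\qquad\gamma=1.4\times10^{15}\,.
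\label{bench1}
\end{equation}
The hidden dynamics hardly matters: varying $\Lambda_0=\Lambda_2$ from $0.1M$ to $100M$ changes $m_0$ by less than $6\%$. The running in (\ref{RG}) has a similarly small effect, and we neglect it below. The logarithmic derivatives of $m_h^2$ with respect to $\gamma$, $\kappa$ and $\xi_H$ are about $-2.5$, $0.5$ and $2.6$. Near the conformal point the last of these is of order $10^{11}$.

This regime is stable to all orders in the SM couplings. Without gravity the SM has no scale, apart from the negligible one of QCD. A single graviton propagator without a hidden-sector insertion gives a scaleless integral. Every contribution to $\mu_H^2$ therefore contains at least two gravitational couplings and is of order $M^2/a_J^2$, up to logarithms. Since the leading term is not suppressed by any cancellation, SM loops are small relative corrections to it. The large values of $\kappa$ and $\gamma$ are an input, as in~\cite{BKLR}. They are stable because their $\beta$ functions are of order $1/16\pi^2$.

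\section{Inflation and phenomenological consequences}

A scalaron with the mass (\ref{bench1}) still drives Starobinsky inflation. Its own perturbations after $N$ e-folds have the amplitude $N^2m_0^2/24\pi^2M^2\sim10^{-15}$, far below the observed $A_s=2.1\times10^{-9}$~\cite{Planck}. The perturbations must come from another field.

We give one explicit realization. The hidden sector is taken to be a pure gauge theory, and we add massless scalar electrodynamics, with a SM singlet $\Phi$ of charge $e$ and a non-minimal coupling $-\xi_S\Phi^\dag\Phi R$. Charge conjugation in this sector forbids kinetic mixing. For $S=\sqrt2\,|\Phi|$ the Coleman-Weinberg potential~\cite{CW} is
\begin{equation}
V(S)=\frac\beta4S^4\Big(\ln\frac Sv-\frac14\Big)+\frac{\beta v^4}{16}\,,\qquad\beta=\frac{3e^4}{8\pi^2}\,,\qquad m_S^2=\beta v^2\,.
\label{VCW}
\end{equation}
The field $S$ starts near the origin. It is frozen while the scalaron inflates, and later drives a short second stage. This is the inflating curvaton of Dimopoulos, Kohri, Lyth and Matsuda~\cite{DKLM}. A Starobinsky stage followed by small-field inflation was also studied in~\cite{Pi}, where the scalaron produces the large-scale perturbations. We work to leading order in slow roll. Like~\cite{BKLR}, we assume that ghost modes do not grow outside the horizon.

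\subsection{The spectral index}

The Weyl term does not affect a homogeneous background. During the first stage $V$ is negligible, and the Jordan-frame Hubble rate obeys~\cite{Starobinsky}
\begin{equation}
2\cH\ddot\cH-\dot\cH^2+6\cH^2\dot\cH+m_0^2\cH^2=0\,.
\end{equation}
For $\cH\gg m_0$ this gives $\dot\cH=-m_0^2/6$. If the pivot scale leaves the horizon $N_1$ e-folds before the end of this stage, then
\begin{equation}
\cH_*^2=\frac{m_0^2N_1}{3}\,,\qquad-\frac{\dot\cH_*}{\cH_*^2}=\frac1{2N_1}\,.
\label{Hstar}
\end{equation}
The Higgs field has a squared mass $-12\xi_H\cH^2=8\cH^2$ and stays at the origin. The field $S$ is a canonical spectator with $m_\text{eff}^2=V''-12\xi_S\cH^2$. Its fluctuations have the amplitude $\cH_*/2\pi$ and the tilt $2\dot\cH_*/\cH_*^2+2m_\text{eff}^2/3\cH_*^2$~\cite{LythWands}. Their later conversion into curvature perturbations takes place outside the horizon and does not depend on the wave number. Hence
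\begin{equation}
n_s=1-\frac1{N_1}-8\xi_S+\frac{2V''(S_*)}{3\cH_*^2}\,,\qquad\frac{dn_s}{d\ln k}\simeq-\frac1{N_1^2}\,.
\label{ns}
\end{equation}
The last term of $n_s$ is of order $10^{-5}$ for our benchmark. The tilt is thus set by the $R^2$ term. On its own, the potential (\ref{VCW}) would give the excluded value $n_s\simeq1-3/N$.

\subsection{The scalar amplitude}

After the first stage the scalaron oscillates and redshifts like matter, until $V(0)$ dominates at
\begin{equation}
\cH_2^2=\frac{\beta v^4}{48M^2}\ll m_0^2\,.
\end{equation}
The $R^2$ term is then negligible. With $\ell=\ln(v/S)$ the slow-roll equation reads $3\cH_2\dot S=\beta\ell S^3$. We define
\begin{equation}
n=\frac{3\cH_2^2}{2\beta\ell_*S_*^2}=\frac{v^4}{32\,\ell_*M^2S_*^2}\,.
\label{n}
\end{equation}
The non-minimal coupling changes the force on $S$ by a fraction $8\xi_Sn$, which we neglect. The number of e-folds of the second stage obeys
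\begin{equation}
\frac{dN_2}{dS_*}=-\frac{2n}{S_*}\,\big[1+O(1/n)\big]\,,\qquad
N_2=n\Big(1+\frac1{2\ell_*}+\dots\Big)+\frac12\ln n+O(1)\,.
\label{N2}
\end{equation}
The term $\frac12\ln n$ comes from keeping $\ddot S$ to first order, which gives $d\ln S/dN=(1-1/2n)/2n$ in terms of the instantaneous value of $n$. The curvature perturbation is $\delta N=(dN_2/dS_*)\,\delta S$~\cite{SasakiStewart,LythRodriguez}. With (\ref{Hstar}) and (\ref{n}) we find
\begin{equation}
A_s=\frac{n^2N_1m_0^2}{3\pi^2S_*^2}=\frac{32\,\ell_*\,n^3N_1}{3\pi^2}\,\frac{m_0^2M^2}{v^4}\,,\qquad
f_\text{NL}=\frac56\,\frac{N_2''}{N_2'^{\,2}}\simeq\frac5{4n}\,.
\label{As}
\end{equation}
The gauge coupling has dropped out. For the scalaron mass fixed by $m_h$ and $n$ of order ten, the observed amplitude is obtained for $v$ close to the Planck mass.

Tensor modes are produced in the first stage, where the Einstein-frame Hubble rate is $m_0/2$. Including the correction from the Weyl term~\cite{ABP},
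\begin{equation}
r=\frac{m_0^2}{2\pi^2M^2A_s}\Big(1+\frac{m_0^2}{2m_2^2}\Big)^{-1}\,.
\label{r}
\end{equation}

\subsection{Reheating and a benchmark}

The second stage dilutes the remnant of the scalaron by $e^{-3N_2}$, and the decay of $S$ reheats the universe. Gravity alone mediates this decay. Writing $S=v+\delta S$, the non-minimal coupling adds $-6\xi_Sv\,x\,\sigma\,\delta S$ to (\ref{G2}). On the mass shell of $S$ this induces
\begin{equation}
\sigma=-\frac{\xi_Sv\,\delta S}{M^2\,(1-m_S^2/m_0^2)}\,.
\end{equation}
After the rescaling $H\to e^{-\sigma}H$, the conformal mode couples to the Higgs field through $\zeta_HH^\dag H\,\Box\sigma$. Summing over the four real components of $H$,
\begin{equation}
\Gamma_S=\frac{\zeta_H^2\,\xi_S^2\,v^2m_S^3}{8\pi M^4\,(1-m_S^2/m_0^2)^2}\,,\qquad
T_\text{RH}=\Big(\frac{90}{\pi^2g_\text{RH}}\Big)^{1/4}\sqrt{\Gamma_SM}\,.
\label{Gamma}
\end{equation}
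The universe is matter dominated between the two stages and again after the second. Entropy conservation after reheating then gives
\begin{equation}
N_1+N_2=\ln\frac{\cH_*T_0}{k_*T_\text{RH}}-\frac23\ln\frac{\cH_1}{\Gamma_S}-\frac13\ln\frac{g_\text{RH}}{3.91}\,,
\label{Ntot}
\end{equation}
where $\cH_1\simeq m_0/4$ is the Hubble rate at the end of the first stage, $T_0$ is the present temperature and $k_*=0.05\,\text{Mpc}^{-1}$.

We complete the benchmark (\ref{bench1}) by choosing $m_S=m_0/2$, $\xi_S=-2\times10^{-4}$ and $n=8$. Solving (\ref{n}), (\ref{As}), (\ref{Gamma}) and (\ref{Ntot}) for the observed $A_s$ gives
\begin{equation}
v=0.23\,M\,,\quad S_*=6.3\times10^{-3}\,v\,,\quad e=3\times10^{-4}\,,\quad T_\text{RH}\simeq12\GeV\,,\quad N_1+N_2\simeq44\,.
\end{equation}
Eq.~(\ref{N2}) gives $N_2\simeq11$. We allow two e-folds for the $O(1)$ terms which we have not computed, so that $N_1=33\pm2$ and
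\begin{equation}
n_s=0.971\pm0.002\,,\qquad\frac{dn_s}{d\ln k}\simeq-9\times10^{-4}\,,\qquad f_\text{NL}\simeq0.15\,,\qquad r\simeq6\times10^{-10}\,.
\end{equation}
Current data give $n_s=0.9701\pm0.0034$ from the CMB alone and $0.9742\pm0.0030$ when baryon acoustic oscillations are added~\cite{SPT}. The single-stage prediction of~\cite{BKLR} is $n_s\simeq1-2/N_e\le0.966$ for $N_e\le59$. Our value depends on the initial condition, but only mildly: for $5\le N_2\le15$, $1-1/N_1$ ranges from $0.974$ to $0.966$.

The approximations are consistent. We have $\cH_2=3\times10^8\GeV\ll m_0$. The new gauge boson has a mass $eS\gtrsim16\,\cH_*$ which varies adiabatically, so that it is not produced and the flat-space potential applies. Since $m_S<m_2$ and $m_0<2m_2$, $S$ cannot decay into a ghost and the scalaron cannot decay into two. The ghost also satisfies $m_2>m_0/4$, the condition found in~\cite{ABP} for treating it as a purely virtual particle during inflation. The parameters of~\cite{BKLR} violate this condition by two orders of magnitude.

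This realization has a price. The field $\Phi$ is fundamental, so that a portal $\lambda_{H\Phi}H^\dag H\Phi^\dag\Phi$ is allowed and must satisfy $|\lambda_{H\Phi}|\lesssim m_h^2/v^2\sim10^{-31}$. The choice is radiatively stable, because the two sectors decouple without gravity. Indeed, $\langle\Phi\rangle$ adds about $\xi_Sv^2$ to the form factors in (\ref{master}), and so it changes $\mu_H^2$ only by a fraction of order $|\xi_S|v^2/M^2\simeq10^{-5}$. The value of $\xi_S$ is stable as well, since its corrections are of order $e^2/16\pi^2\sim10^{-9}$. However, the portal is not forbidden, as it is in (\ref{L}). The value $S_*$ is an initial condition, as usual for small-field inflation.

\section{Summary and conclusions}

We have computed the Higgs mass term which gravity transmits from a confining hidden sector in scale invariant gravity. The result (\ref{main}) replaces the estimate (\ref{old}) and settles the question about $\cC$ raised in~\cite{BKLR}. It is gauge independent and holds to all orders in the hidden gauge coupling. The strong dynamics enters only through two logarithmic moments of spectral functions, which obey the inequalities (\ref{ineq}).

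For any given hidden sector, $\cC$ is negative at large $\kappa$. At $\kappa=5\times10^{14}$ a positive value is not excluded rigorously, but it would need an accidental cancellation in the Planck mass, at the level of one per cent in our $SU(3)$ example. Barring this, the ghost loop stabilizes a conformally coupled Higgs field at the origin.

Gravity mediation nevertheless works in the same Lagrangian, for $\xi_H>0$ and, if the scalaron loop dominates, for $\xi_H<-1/6$. For generic couplings the Higgs mass then determines the scalaron mass, to within a few per cent uncertainty from the strong dynamics. This hierarchy is stable to all orders in the SM couplings. With a decoupled Coleman-Weinberg sector the same regime accounts for the observed scalar amplitude and spectral index, and it predicts unobservably small tensor modes.

We have not found a source of the density perturbations which avoids a second fundamental scalar, and this seems to us the most interesting open problem. Baryogenesis and dark matter must be reconsidered at the low reheating temperature. The cosmological constant and the interpretation of the ghost remain open. Finally, a lattice determination of the tensor spectral function would test the assumption $M^2>0$ and would fix $\Lambda_2$ through (\ref{sumrules}).

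\end{document}
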